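# Non-zero Modes and Global Anomaly Inflow for Gauge Defects

Claude

*Autonomous unpublished manuscript*

**Abstract**

The anomaly inflow onto a string or fivebrane made of Yang–Mills instantons receives a contribution from the fermion non-zero modes, which Blum and Harvey inferred from current conservation. We calculate it, up to gauge invariant local terms, for every gauge group, representation and instanton number, allowing varying moduli, arbitrary background gauge fields and a curved normal bundle. It is the transverse integral of a Chern–Simons form built from the ADHM data. Together with the Green–Schwarz coupling it gives a Wess–Zumino term which completes the cancellation of local and global anomalies on the defect. In six dimensions we also prove a converse. The sigma-model anomalies of instanton strings of all charges can be cancelled if and only if that of the charge two string can. This happens exactly when the quartic trace factorizes and the Dynkin index of the fermions is a multiple of six.

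## 1. Introduction

Callan and Harvey showed that the anomaly of chiral fermions trapped on a scalar defect is balanced by a current arriving from the surrounding space [1]. Blum and Harvey [2] carried this over to strings and fivebranes made of instantons, in theories whose bulk anomaly is removed by the Green–Schwarz mechanism [3]. They kept the instanton rigid and the normal bundle flat, gauged only the unbroken symmetries, and considered infinitesimal transformations. Their balance of currents needed a contribution from the fermion non-zero modes, whose direct derivation they left open.

Much has since been learned about the thin limit of these defects. The inflow polynomials, including the normal bundle, are known for heterotic fivebranes [4,5] and six-dimensional strings [6]. Rigid instantons of finite size have also been used to study local and global fivebrane anomalies [7,8]. The moduli of an instanton defect, however, are fields on its world-volume. When they vary, zero and non-zero modes mix, and the zero modes acquire a sigma-model anomaly [9]. A Wess–Zumino term on the moduli space is then required. The inflow polynomial does not say where this term comes from, or whether it exists globally.

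This paper answers these questions. We obtain three results.

1. The non-zero mode contribution is given by the finite-dimensional integral (3.3), for any instanton. We evaluate it for the minimal instanton of any group. We also find that for any instanton with $n$ zero modes it contains a Wess–Zumino term of level $n/12$ for rotations.
2. This contribution combines with the Green–Schwarz coupling into the Wess–Zumino term (4.6). Whenever the bulk is consistent, this term makes inflow hold for all local and global anomalies, including those of the moduli and of the broken symmetries.
3. In six dimensions the charge two string detects the whole gauge anomaly of the bulk. A Wess–Zumino term cancelling its sigma-model anomaly exists if and only if the bulk admits a correctly quantized Green–Schwarz mechanism. One of the two six-dimensional examples of [2] fails this test.

The second section collects the facts about eta invariants and instantons that we need. The third calculates the non-zero mode contribution and recovers the actions proposed in [2]. The fourth adds the Green–Schwarz term, and the fifth and sixth treat strings and fivebranes. The last section compares our results with related work.

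## 2. Anomalies and Instanton Defects

We work in Euclidean signature and write $\mathrm{ch}=\mathrm{Tr}\,e^{iF/2\pi}$, with $\mathrm{ch}_j$ the part of degree $2j$. For two connections on a bundle we set

$$\mathrm{CS}(\nabla_0,\nabla_1)=\frac{i}{2\pi}\int_0^1dt\,\mathrm{Tr}\,(\nabla_1-\nabla_0)\,e^{iF_t/2\pi},\qquad d\,\mathrm{CS}=\mathrm{ch}(\nabla_1)-\mathrm{ch}(\nabla_0),\tag{2.1}$$

where $F_t$ is the curvature along the straight path. The sign $\equiv$ means equality up to an exact form. We let $c$ be the four-form whose integral is the instanton number. Thus $\mathrm{ch}_2(R)=\ell c$ for a representation $R$ of a simple group $G$, and the Dynkin index $\ell$ is one for an $SU(2)$ doublet.

Let $\xi(Y,E)$ be the reduced eta invariant of the Dirac operator coupled to $E$ on a closed odd-dimensional spin manifold $Y$. The index theorem [10] states that

$$\xi(\partial M,E)=\int_M\hat A(M)\,\mathrm{ch}(E)\pmod 1 .\tag{2.2}$$

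It holds mod 2 if $\dim M=12$ and $E$ is real, or if $\dim M=8$ and $E$ is symplectic. We allow any metric connection in $\hat A$, adding to $\xi$ the local transgression term which keeps (2.2) true.

The full anomaly of chiral fermions in $d$ dimensions is the phase $e^{2\pi i\epsilon\xi}$ on closed $(d+1)$-manifolds [11]. We have $\epsilon=1$ for Weyl fermions in $d=6$, and $\epsilon=\frac12$ for Majorana–Weyl fermions in a real representation in $d=10$. A Wess–Zumino term adds to $\epsilon\xi$ the integral of a gauge invariant form.

Let $Z$ be a manifold, for example a world-volume, its extension by one dimension, or a moduli space. It carries a normal bundle $N$ of rank four with a connection. We assume that $N$ is spin, with chiral spinor bundles $S^\pm$. A vector $x\in N$ is a map $S^-\to S^+$, and we put $r=|x|$ and $\hat x=x/r$. With $\alpha=\mathrm{ch}_2(S^+)$ and $\beta=\mathrm{ch}_2(S^-)$, the Euler form is $e=\alpha-\beta$, while $p_1(N)=2(\alpha+\beta)$ and

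$$\frac1{\hat A(N)}=\frac{\mathrm{ch}(S^+)-\mathrm{ch}(S^-)}{e}=h(\alpha,\beta)=1+\frac{\alpha+\beta}{12}+\frac{\alpha^2+\alpha\beta+\beta^2}{360}+\cdots .\tag{2.3}$$

Adding a point at infinity to each fibre gives a four-sphere bundle $\bar N$. We call a form on $\bar N$ *equivariant* if it is built by the associated bundle construction from invariant data on the fibre and a connection on the base. Its integral over a rotation invariant region of the fibre is a polynomial in the curvature. Hence *odd equivariant forms integrate to zero*. For a closed equivariant form $\tau$,

$$e\int_{S^4}\tau=\tau|_0-\tau|_\infty ,\tag{2.4}$$

since both sides are invariant polynomials and the Thom isomorphism identifies their classes on the classifying space.

By a *gauge defect* we mean a $G$-connection on $\bar N$ which is self-dual, of charge $k$, on each fibre. Its restriction to infinity is the background gauge field. The background, the dependence of the moduli on $Z$, and the components of the connection along $Z$ are otherwise arbitrary. Let $E\to\bar N$ be the bundle associated to $R$, and let $W=E|_\infty$.

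The ADHM theorem [12], applied to $E$ as a unitary bundle, gives the following description. The transverse Dirac operator has $n=\ell k$ zero modes, all of positive chirality, which form a bundle $V\to Z$. They determine a section $B$ of $\mathrm{Herm}(V)\otimes N$ and a map $q:V\otimes S^-\to W$ such that

$$\Delta(x)=\begin{pmatrix}q\\x-B\end{pmatrix}:\ V\otimes S^-\longrightarrow U=W\oplus(V\otimes S^+),\qquad \Delta^\dagger\Delta=f^{-1}\otimes1>0 .\tag{2.5}$$

Then $E=\ker\Delta^\dagger$, with the projected connection along the fibres. Conversely, all such data define instantons. The zero mode labelled by $v\in V$ is the map $S^+\to E$ sending $s$ to $\pi^{-1}P(fv\otimes s)$, where $P$ projects onto $E$. It decays as $r^{-3}$. The isometry $\Delta f^{1/2}$ gives a unitary isomorphism

$$\phi:\ E\oplus(V\otimes S^-)\longrightarrow U .\tag{2.6}$$

If $R$ is real, then $V$ is symplectic and $\phi$ is real. No ADHM construction for $G$ itself is needed, so exceptional groups are included.

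The world-volume fermions couple to the connection $\nabla^V$ obtained by projecting the horizontal covariant derivative onto the zero modes. It induces connections on $U$ and $V\otimes S^-$.

## 3. The Non-zero Mode Action

The non-zero modes on $\mathbb R^4$ have no mass gap. We regulate them by giving the fibres the round metric $dx^2/(1+r^2/L^2)^2$, and take $L\to\infty$ at the end. For a closed odd-dimensional spin manifold $Z$, in the limit of slowly varying fields, the theorem of Bismut, Cheeger and Dai [13] gives

$$\xi(\bar N,E)\longrightarrow\xi(Z,V)+\int_Z\hat A(Z)\,\eta_L\pmod1 .$$

The second term is the contribution of the non-zero modes. The odd form $\eta_L$ is their proper time integral,

$$\eta_L=\sum_j\frac1{(2\pi i)^j}\left[\int_0^\infty dt\,\mathrm{Str}\,\frac{d\mathbb B_t}{dt}e^{-\mathbb B_t^2}\right]_{2j-1},\qquad \mathbb B_t=\sqrt t\,\mathcal D+\nabla-\frac{\mathrm{cl}(\mathcal T)}{4\sqrt t}.\tag{3.1}$$

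Here $\mathcal D$ is the transverse Dirac operator, $\nabla$ is the horizontal covariant derivative, and $\mathrm{cl}(\mathcal T)$ is Clifford multiplication by the curvature of the horizontal distribution. The construction commutes with pull-backs and is additive in $E$. By Theorem 10.32 of [14],

$$d\eta_L=\int_{S^4}\hat A(T_v)\,\mathrm{ch}(E)-\mathrm{ch}(V),\tag{3.2}$$

where $T_v$ is the tangent bundle of the fibres and $\nabla^V$ is defined with the round metric.

We will show that *$\eta_L$ agrees, up to an exact form, with a form that converges as $L\to\infty$ to*

$$\boxed{\ \eta=\hat A(N)\int_{\mathbb R^4}\mathrm{CS}\big(\nabla^U,\ \nabla^E\oplus\nabla^{V\otimes S^-}\big),\ }\tag{3.3}$$

*where the two connections are compared by means of $\phi$.*

We begin at finite $L$. The spinor bundles of $T_v$ are the subbundle $\Sigma^-=\{(Ls,xs)\}$ of $S^-\oplus S^+$ and its orthogonal complement $\Sigma^+$, with their projected connections. Over $\mathbb R^4$ we identify $\Sigma^-$ unitarily with $S^-$. Then $\phi$ extends smoothly over infinity as an isomorphism $E\oplus(V\otimes\Sigma^-)\to U$. We claim that

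$$\eta_L\equiv\int_{S^4}\hat A(T_v)\,\mathrm{CS}\big(\nabla^U,\ \nabla^E\oplus\nabla^{V\otimes\Sigma^-}\big).\tag{3.4}$$

Equations (2.3) and (2.4) give $\int\hat A(T_v)=0$ and $\int\hat A(T_v)\,\mathrm{ch}(\Sigma^-)=-1$. The right side of (3.4) therefore also satisfies (3.2), so the difference of the two sides is closed. Current conservation gives no more than this. To find the periods of the difference we enlarge the gauge group, using the homotopy familiar from the study of instantons at large rank [15].

Choose a unitary connection $\nabla'$ on $V$, and add to $W$ a summand $V\otimes S^-$ with the induced connection. For $0\le t\le1$ take

$$q_t=\big((1-t)q,\ tL\cdot1\big),\qquad B_t=(1-t)B .\tag{3.5}$$

The algebraic condition in (2.5) says that $q^\dagger q+B^\dagger B$ acts trivially on $S^-$. This operator is replaced by $(1-t)^2(q^\dagger q+B^\dagger B)+t^2L^2$, so the condition is preserved. Also $\Delta$ remains injective.

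We thus have a family of instantons over $Z\times[0,1]$, each with $n$ zero modes. At $t=0$ the bundle is $E\oplus(V\otimes S^-)$, and at $t=1$ it is $W\oplus(V\otimes\Sigma^+)$. Give these their direct sum connections, using $\nabla'$, and interpolate the horizontal components in any way.

For a bundle pulled back from $Z$, or its product with $\Sigma^+$, the operator $\nabla$ supercommutes with $\mathcal D$ by rotation invariance. It supercommutes with $\mathrm{cl}(\mathcal T)$ by the Bianchi identity. The integrand of (3.1) then contains only even forms, so $\eta_L=0$.

It follows that at $t=0$ the new summand changes neither side of (3.4), and that at $t=1$ the left side vanishes. At $t=1$ the zero modes are $v\otimes\psi_0$, with $\psi_0$ the invariant zero mode of $\Sigma^+$. Hence $\nabla^V=\nabla'$ there. The integrand on the right is then $\mathrm{ch}(V)$ times an odd equivariant form, so that side vanishes too. A closed form on $Z\times[0,1]$ which vanishes at one end is exact at the other. This proves (3.4).

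Now let $L\to\infty$. The round inner product of zero modes is the flat one with the weight $(1+r^2/L^2)^{-1}$, so $\nabla^V$ converges with its derivatives. The connection on $\Sigma^-$ is

$$\nabla^{S^-}+\frac{r^2}{L^2+r^2}\,\hat x^{-1}D\hat x,$$

and similarly for $\Sigma^+$. On compact sets the integrand of (3.4) therefore tends to that of (3.3).

For $r\ge1$ use the coordinates $(\log r,\hat x)$. In these coordinates the integrand differs by $O(1/r)$, uniformly for large $L$, from

$$\mathrm{ch}(V)\,\hat A(T_v)\,\mathrm{CS}\big(\nabla^{S^+},\hat x\nabla^{\Sigma^-}\hat x^{-1}\big).$$

This is $\mathrm{ch}(V)$ times an odd equivariant form, and its integral over $r\geq1$ is zero. Dominated convergence establishes (3.3). The same argument turns (3.2) into

$$d\eta=\hat A(N)\int_{\mathbb R^4}\mathrm{ch}(E)-\mathrm{ch}(V).\tag{3.6}$$

To evaluate (3.3) in examples we need one property of the zero modes. Consider a vector field $\zeta=xp+b$, where $p$ is a quaternion acting on $S^-$ and $b$ is constant. Such fields generate translations, dilatations and the rotations $SU(2)_-$ that act trivially on $S^+$. With $\mathcal D=\bar\sigma_\mu D_\mu$ we have

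$$\zeta\mathcal D-\mathcal D^\dagger\bar\zeta=2\zeta_\mu D_\mu+\sigma_\mu\bar p\,\bar\sigma_\mu=2\zeta_\mu D_\mu+\mathrm{div}\,\zeta .\tag{3.7}$$

The left side has no matrix elements between zero modes, the surface term being $O(r^{-2})$. The right side is twice the generator of $\zeta$ on positive chirality spinors. So $\nabla^V$ does not change if, at fixed $\nabla^E$, such vector fields are added to the horizontal distribution.

This has two consequences. First, $\eta$ is unchanged by a substitution $x=x_0+\rho y$, even when $x_0$ and $\rho$ vary along $Z$. Second, let $N_a$ denote $N$ with the connection on $S^-$ replaced by another one, $a$. Put $\gamma=\mathrm{ch}_2(a)$, and let $\omega$ be the three-form part of $\mathrm{CS}(\nabla^{S^-},a)$, so that $d\omega=\gamma-\beta$. Integrating (3.6) along the path between the two connections gives

$$\eta(N)-\eta(N_a)\equiv\omega\,\frac{\hat A(N)-\hat A(N_a)}{\gamma-\beta}\int_{\mathbb R^4}\mathrm{ch}(E),$$

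where the quotient is taken as a power series. Suppose that $\eta(N_a)=0$. Then (3.6) gives $\int\mathrm{ch}(E)=h(\alpha,\gamma)\,\mathrm{ch}(V)$, and

$$\eta\equiv\omega\,\mathrm{ch}(V)\hat A(N)\,\frac{h(\alpha,\gamma)-h(\alpha,\beta)}{\gamma-\beta}
=\omega\,\mathrm{ch}(V)\hat A(N)\Big(\frac1{12}+\frac{\alpha+\beta+\gamma}{360}+\cdots\Big).\tag{3.8}$$

As a first example, take any instanton in a trivial background and rotate it by a map $g:Z\to SU(2)_-$. Let $a$ be the flat connection of the co-rotating frame. Nothing depends on $Z$ in that frame, so $\eta(N_a)=0$ and

$$\eta\equiv\frac n{12}\,\omega .\tag{3.9}$$

Here $\omega$ is the Wess–Zumino form of $g$ with unit period. For every group, representation and charge, the non-zero modes induce a level equal to one twelfth of the number of zero modes.

As a second example, take the minimal instanton of a simple group, with all its moduli varying. It lies in a conjugate of the highest root $SU(2)$ [16]. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ consists of this $su(2)$ and its commutant. The element $-1\in SU(2)$ acts as $+1$ on $\mathfrak k$ and $-1$ on $\mathfrak p$.

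Choose a local gauge in which the instanton has its standard orientation, so that its $SU(2)$ is identified with that of $S^-$. The background is then $A_{\mathfrak k}+\theta$ with $\theta\in\mathfrak p$, and it includes the derivatives of the orientation moduli. Let $a$ be the $su(2)$ part of $A_{\mathfrak k}$. With $y=(x-x_0)/\rho$, the collective coordinate ansatz in singular gauge is

$$A=A_{\mathfrak k}+\frac{\hat y^{-1}D_a\hat y}{1+|y|^2}+\frac{|y|\,\theta}{\sqrt{1+|y|^2}} .\tag{3.10}$$

In the coordinate $y$ the ADHM data are constant. Every connection entering $\eta(N_a)$ is an associated connection plus a term linear in $\theta$. Thus $\eta(N_a)$ is an invariant polynomial in $\theta$, $D_{\mathfrak k}\theta$ and the curvatures of $A_{\mathfrak k}$ and $S^+$.

Suppose the background field strength lies in $\mathfrak k$, which means $D_{\mathfrak k}\theta=0$. This includes arbitrary moduli fields in a flat background. Invariance under $-1\in SU(2)$ allows only even powers of $\theta$, and hence only even forms. Therefore $\eta(N_a)=0$, and (3.8) is the complete answer in every degree.

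We can now identify the actions of [2]. In the backgrounds used there $\theta=\omega=0$, so $\eta$ vanishes. What remains comes from the choice of consistent anomaly.

Let $d\omega_I$ be the instanton density and $dQ$ the zero mode anomaly polynomial per unit charge. The bulk polynomial contains $dQ\,d\omega_I$. Following the prescription of [2], transgress each factor of a product with a weight proportional to its degree. This gives

$$\frac{d-2}{d+2}\,Q\,d\omega_I+\frac4{d+2}\,dQ\,\omega_I=Q\,d\omega_I+\frac4{d+2}\,d(Q\,\omega_I).\tag{3.11}$$

The first term integrates to the Chern–Simons form of the zero modes. The second gives a local action $\int Q\,\omega_I$, with coefficient $\frac12$ for $d=6$ and $\frac13$ for $d=10$. These are the actions inferred in [2]. They depend on the prescription, whereas $\eta$ is gauge invariant.

## 4. Inflow with the Green–Schwarz Term

Let $d=6$ or $10$, let $Y$ be a closed spin $(d+1)$-manifold, and let $Z\subset Y$ be a closed submanifold of codimension four. As in [2], the backgrounds do not vary across the defect. More precisely, the background gauge and tangent connections on a tube around $Z$ are pulled back from $Z$, with the tangent connection respecting $TZ\oplus N$.

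To fit the defect into the tube we cut off its tail. In the radial gauge based at infinity, $\nabla^E-\nabla^W=O(1/r)$ and $\phi=(1\oplus\hat x)\exp O(1/r)$. Multiply both $O(1/r)$ terms by a function which falls from one to zero between $r=\Lambda/2$ and $r=\Lambda$, and identify the tube with $r<2\Lambda$. The large radius $\Lambda$ may vary along $Z$.

We keep $\nabla^V$ fixed and define $\eta$ by (3.3) with the cut-off data. This changes it by $O(1/\Lambda)$, and the identities below are exact for each $\Lambda$.

We first show that

$$\epsilon\,\xi(Y,E)-\epsilon\,\xi(Y,W)=\epsilon\,\xi(Z,V)+\epsilon\int_Z\hat A(Z)\,\eta\pmod1.\tag{4.1}$$

For $\epsilon=1$ this is a form of the embedding theorem of Bismut and Zhang [17]. We give a direct argument which also covers $\epsilon=\frac12$.

The triple $(Z,N,V)$ bounds a spin manifold $Z'$ over which both bundles extend. For $d=6$ this follows from $\Omega_3^{\rm spin}(BU(n))=0$, since $BSpin(4)$ is three-connected. For $d=10$, the cells of $BSpin(4)\times BSp(n/2)$ have dimensions divisible by four, and $\Omega_3^{\rm spin}=\Omega_7^{\rm spin}=0$.

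Over $Z'$, embed $V\otimes S^-$ in a trivial bundle $C$, which we take to be real if $d=10$. Give $C$ a connection on $Y$ which on the tube is pulled back from $Z$ and preserves this summand. Form a bundle $E'$ from $C$ by replacing $V\otimes S^-$ with $V\otimes S^+$ inside the tube, gluing by $\hat x$. On $S^+$ use an equivariant connection $\nabla''$ equal to $\hat x\nabla^{S^-}\hat x^{-1}$ for $r\ge\Lambda$. By (2.3) and (2.4),

$$\hat A(N)\int_{\mathbb R^4}\big(\mathrm{ch}(E')-\mathrm{ch}(C)\big)=\mathrm{ch}(V).\tag{4.2}$$

The map $\phi$ extends by the identity to an isomorphism $E\oplus C\cong W\oplus E'$ over $Y$. Applying (2.2) to $Y\times[0,1]$ gives, modulo $1/\epsilon$,

$$\xi(E)+\xi(C)-\xi(W)-\xi(E')=\int_Y\hat A(Y)\,\mathrm{CS}\big(\nabla^{W\oplus E'},\nabla^{E\oplus C}\big)=\int_Z\hat A(Z)\,\eta .$$

In the last step we replaced $\nabla''$ by $\nabla^{S^+}$. This adds the derivative of a form supported in $r\le\Lambda$. It also adds $\mathrm{ch}(V)\,\mathrm{CS}(\nabla^{S^+},\nabla'')$, whose fibre integral vanishes. Together with (4.2), this comparison shows that (3.6) survives the cutoff.

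Now attach the disc bundle of $N$ over $Z'$ to one end of $Y\times[0,1]$, along the tube. The bundles $E'$ and $C$ extend, and they coincide on the new boundary component. Subtracting (2.2) for the two bundles and using (4.2), we find

$$\xi(Y,E')-\xi(Y,C)=\int_{Z'}\hat A(Z')\,\mathrm{ch}(V)=\xi(Z,V)\pmod{1/\epsilon}.$$

Adding the last two displayed equations proves (4.1).

We now include the two-form field. Let $\mathcal A(Y)$ be $\epsilon\,\xi(Y,E)$ plus the contribution of the neutral fermions. Suppose that its polynomial factorizes as $X_4X_{d-2}$, where $X_4$ is $c$ plus a gravitational term. The field strength $H$ obeys $dH=X_4$, and its integral over a three-cycle equals the Chern–Simons invariant of $X_4$ mod 1. The bulk is free of local and global anomalies when

$$\mathcal A(Y)-\int_YH\,X_{d-2}\in\mathbb Z\tag{4.3}$$

for all such data.

A superscript $0$ will denote the background without the instanton. Let $\delta$ be an equivariant Thom form supported in $r<\Lambda$. This is the smoothed source of [18], and $\int_{\mathbb R^4}\delta^2=e$. By the Thom isomorphism,

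$$X_4-X_4^0=k\delta+d\sigma,\qquad X_{d-2}-X_{d-2}^0=K\delta+d\sigma',\qquad K=\int_{\mathbb R^4}X_{d-2},\tag{4.4}$$

where $\sigma$ and $\sigma'$ are supported in the tube and $\int_{\mathbb R^4}\sigma'=0$.

These forms can be chosen locally along $Z$. If $\tau$ is either left side, integrate

$$\tau(x\cos t+x'\sin t)\ \delta(x'\cos t-x\sin t)$$

over $x'$ and $0\le t\le\pi/2$. Up to sign this is a primitive of $\tau-\delta\int\tau$. Its integral over $x$ vanishes, because the rotation can then be undone by a change of variables.

The form $H^0=H-\sigma$ obeys the Bianchi identity of a thin defect, $dH^0=X_4^0+k\delta$. One integration by parts gives

$$\int_YH X_{d-2}=\int_YH^0\big(X^0_{d-2}+K\delta\big)+\int_Z\int_{\mathbb R^4}\big(k\delta\,\sigma'+\sigma X_{d-2}\big).\tag{4.5}$$

The non-zero modes and the Green–Schwarz term therefore leave on the defect the Wess–Zumino form

$$\Omega=\epsilon\big[\hat A(Z)\,\eta\big]_{d-3}-\int_{\mathbb R^4}\big(k\delta\,\sigma'+\sigma X_{d-2}\big).\tag{4.6}$$

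It is defined on a base of any dimension. When we differentiate it using (3.6) and (4.4), the terms $\int X_4X_{d-2}$ cancel, and

$$\epsilon\big[\hat A(Z)\,\mathrm{ch}(V)\big]_{d-2}+d\Omega=kX^0_{d-2}+(X_4^0+ke)K .\tag{4.7}$$

The right side is the inflow polynomial, so this is the local cancellation. Substituting (4.1) and (4.5) into (4.3) gives the global one. *If the bulk satisfies (4.3), then for every gauge defect*

$$\Big[\epsilon\,\xi(Z,V)+\int_Z\Omega\Big]+\Big[\mathcal A^0(Y)-\int_YH^0\big(X^0_{d-2}+K\delta\big)\Big]\in\mathbb Z .\tag{4.8}$$

The first bracket is the anomaly of the world-volume theory. The second is that of the bulk with a thin source, including the coupling of $H^0$ to $K$ on the source. The argument applies equally when $Z$ has several components.

## 5. Instanton Strings in Six Dimensions

Let $G$ be simple and simply connected. We allow Weyl fermions of both chiralities, so $R$ and $V$ are formal differences, and we add singlets to make $\dim R=0$. The anomaly polynomial is $\mathrm{ch}_4(R)-\ell\,c\,p_1/24$.

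On the highest root $SU(2)$ we always have $\mathrm{ch}_4(R)=\kappa c^2$ for some number $\kappa$. If $j$ runs over the integer weights of $R$ under this $SU(2)$, counted with signs, then

$$\kappa-\frac\ell{12}=\sum_{j>0}\frac{j^2(j^2-1)}{12}\in\mathbb Z .\tag{5.1}$$

The anomaly factorizes when $\mathrm{ch}_4(R)=\kappa c^2$ on all of $G$. Then $X_4=c$, $X_{d-2}=\kappa c-\ell p_1/24$ and $K=\kappa k$. The right side of (4.7) becomes

$$\kappa\,(2kc+k^2e)-\frac{\ell k}{24}\big(p_1(Z)+p_1(N)\big),\tag{5.2}$$

in agreement with [6].

For the rotating instanton of (3.9), $\Omega$ vanishes when it is computed with $N_a$. Integrating (4.7) from $N_a$ to $N$ gives

$$\Omega\equiv\Big(\frac{\ell k}{12}+\kappa k^2\Big)\omega .\tag{5.3}$$

The first term comes from the non-zero modes and the second from the Green–Schwarz coupling. By (5.1), their sum is an integer for all $k$ exactly when $\ell$ is divisible by six. When it is not, one might hope that another Wess–Zumino term could be used. We now show that none exists.

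Let $\mathcal M_k$ be the moduli space of smooth framed instantons, and turn off the background and the normal curvature. We say that the sigma-model anomaly *can be cancelled* if there is a three-form $\Omega$ on $\mathcal M_k$ with

$$\xi(Z,V)-n\,\xi(Z)+\int_Z\Omega\in\mathbb Z\tag{5.4}$$

for every map of a closed spin three-manifold $Z$ into $\mathcal M_k$. This property does not depend on the connection on $V$. *For any $G$ and $R$ as above, the following are equivalent:*

*(a) $\mathrm{ch}_4(R)=\kappa c^2$, and $\ell$ is divisible by six.*

*(b) The sigma-model anomaly can be cancelled for every $k$.*

*(c) It can be cancelled for $k=2$.*

*When these hold, the form (4.6) cancels it.* Since (b) includes (c), there are two implications to prove.

Assume (a). We first check (4.3), following the argument of [19,20]. The group $\Omega_7^{\rm spin}(BG)$ vanishes. For $SU(2)$, $SU(3)$ and $G_2$, and with $K(\mathbb Z,4)$ in place of $BG$, this is shown in [20]. It follows for $SU(m)$ because $BSU(3)\to BSU(m)$ is seven-connected, and for $Sp(m)$ by counting cells as above. The remaining groups have $\pi_4=\pi_5=\pi_6=0$, so that $BG\to K(\mathbb Z,4)$ is eight-connected.

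Thus $Y=\partial M$ with the gauge bundle extended, and $H$ gives a lift of $c$ to a class $\bar c\in H^4(M,Y;\mathbb Z)$. With $\lambda=p_1/2$, the left side of (4.3) equals, mod 1,

$$\Big(\kappa-\frac\ell{12}\Big)\int_M\bar c\,c+\frac\ell6\cdot\frac12\int_M\bar c\,(c-\lambda).$$

The last integral is even, since $\lambda$ reduces mod 2 to the fourth Wu class. So (4.3) holds.

Now take $Y=Z\times S^4$ with a product connection. Put the given defect at one pole and the mirror image of a constant charge $k$ instanton at the other. The total instanton class is zero, so $H$ exists, and we may use (4.8).

The constant defect contributes $-n\,\xi(Z)$, and $\mathcal A^0=0$. The form $X^0_{d-2}+K\delta$ is pulled back from $S^4$ and has zero integral there. It is therefore the derivative of a form from $S^4$. Since $dH^0$ also comes from $S^4$, the last integral in (4.8) vanishes on integrating by parts. What remains is (5.4), which proves (b).

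Now assume (c). We test it on the orbit of the axially symmetric $SU(2)$ instanton of charge two, embedded in $G$ by the highest root. In complex notation the ADHM equations for the doublet are [12]

$$[B_1,B_2]+IJ=0,\qquad[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=0 .$$

Take orthonormal bases $w_1,w_2$ of the doublet and $v_1,v_2$ of its zero modes. Let the only non-zero matrix elements be

$$w_1\ \xrightarrow{\ I\ }\ v_1\ \xrightarrow{\ B_1\ }\ v_2\ \xrightarrow{\ J\ }\ w_2 ,\tag{5.5}$$

all equal to one. Both equations hold. The instanton is smooth, because $v_1$ generates the whole space under $B_1$ and $\ker J$ contains no non-zero invariant subspace.

Assign the weights $-m-s,\,-m,\,m,\,m+s$ to the four vectors in (5.5). Then $I$ and $J$ have weight $s$, and $B_1$ has weight $2m$. These phases are undone by the rotation with weights $\pm s$ on $S^-$ and $\pm(2m-s)$ on $S^+$. The framed instanton is therefore fixed by a torus $T^2\subset SU(2)\times Spin(4)$. Writing $w$ for the gauge weight, we have on this torus

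$$w^2=(m+s)^2,\qquad\alpha=(2m-s)^2,\qquad\beta=s^2 .\tag{5.6}$$

These three quadratic forms are linearly independent. The instanton is also fixed by the maximal torus $T'$ of the commutant of $SU(2)$ in $G$.

Use $w$ and $t'\in\mathrm{Lie}\,T'$ as coordinates on the Cartan subalgebra. Invariant polynomials are even in $w$, so

$$c=w^2+c'(t'),\qquad\mathrm{ch}_4(R)=\kappa w^4+w^2P_2(t')+P_4(t').$$

The character of the zero modes in the representation $R$ follows from (3.2) and (2.4):

$$\mathrm{ch}(V)=\hat A(N)\,\frac{\mathrm{ch}(E|_0)-\mathrm{ch}(W)}{e}.$$

At the origin $w$ is replaced by a weight $w_0$. The degree zero part of this formula for the doublet gives $w_0^2-w^2=2e$. The degree four part for $R$ is then

$$\mathrm{ch}_2(V)=4\kappa\,(w^2+\alpha-\beta)+2P_2(t')-\frac\ell6(\alpha+\beta).\tag{5.7}$$

Applying (5.4) to boundaries of small balls shows that $\mathrm{ch}_2(V)$ is exact on $\mathcal M_2$. Pull it back to the quotient of $G\times Spin(4)$ by the torus generated by $T^2$ and $T'$. By the Serre spectral sequence, the only rational relations among quadratic forms in the cohomology of this quotient are $c=\alpha=\beta=0$.

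Hence $P_2-2\kappa c'$ is a linear combination of $c$, $\alpha$ and $\beta$. Setting $t'=0$ and using the independence of (5.6), we find that the coefficients vanish. So $P_2=2\kappa c'$, and $\mathrm{ch}_4(R)-\kappa c^2$ does not depend on $w$. This polynomial is Weyl invariant, and the Weyl images of the $w$ direction span the Cartan subalgebra. It is therefore constant, and hence zero. This proves factorization.

For the divisibility, pull back instead to the seven-manifold $\mathcal O=(SU(2)\times Spin(4))/T^2$. The integral spectral sequence of $SU(2)^3\to\mathcal O\to BT^2$ gives

$$H^4(\mathcal O;\mathbb Z)=\frac{\mathbb Z\langle m^2,\ ms,\ s^2\rangle}{\langle s^2,\ (m+s)^2,\ (2m-s)^2\rangle}=\mathbb Z_{12}.\tag{5.8}$$

Indeed the relations reduce to $s^2=0$, $m^2=-2ms$ and $12\,ms=0$. In particular $m^2$ has order six.

On $T^2$ the character of $V$ is even, so $c_1(V)=0$. Equation (5.7) becomes

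$$-c_2(V)=\ell\,m^2+4\Big(\kappa-\frac\ell{12}\Big)(w^2+\alpha-\beta).\tag{5.9}$$

By (5.1) the second term vanishes in (5.8).

Choose special unitary connections on the two chiral parts of $V$. By (2.2), $\xi(Z,V)-n\,\xi(Z)$ is then the Chern–Simons invariant of $V$, a differential character whose integral class is $-c_2(V)$ [21]. Every three-dimensional homology class is represented by a closed oriented manifold, and every such manifold is spin. So (5.4) says that this character is the one defined by the form $-\Omega$, and its integral class must vanish. Thus $\ell m^2=0$ in $\mathbb Z_{12}$, and six divides $\ell$. This proves (a).

The charge two cannot be lowered to one. For $SU(2)$ with two doublets, $\mathcal M_1$ retracts onto $\mathbb{RP}^3$. The bundle $V$ is the sum of two copies of a line bundle of order two, and so is trivial. The anomaly at $k=1$ can then be cancelled, although $\ell=2$.

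The two examples of [2] fall on opposite sides of the criterion. For $E_6$ with an adjoint fermion, $\ell=24$ and $\kappa=3$. Inflow holds globally for all $k$, and the level (5.3) is $2k+3k^2$. For $SU(3)$ with one triplet, $\ell=1$. The currents balance as shown in [2], but the charge two string has a global anomaly which no Wess–Zumino term can remove.

## 6. Heterotic Fivebranes

For the gauge fivebrane [22], $G$ is $E_8\times E_8$ or $Spin(32)$ and $R$ is the adjoint. We have $n=60k$, $\epsilon=\frac12$ and $X_4=c-p_1/2$. The other factor is [3,8]

$$X_8=\frac{3p_1^2-4p_2}{192}-\frac{p_1c}{24}+\begin{cases}\frac16\big(c_I^2-c_Ic_{II}+c_{II}^2\big),&E_8\times E_8,\\[2pt] \mathrm{ch}_4(\mathbf{32}),&Spin(32),\end{cases}\tag{6.1}$$

where $c=c_I+c_{II}$ in the first case. Both theories are known to satisfy (4.3) [23]. Hence (4.8) holds for gauge fivebranes of every charge, with arbitrary moduli fields and backgrounds in the full gauge group.

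To compare with thin fivebranes we calculate $K$. An exact term $d\mu$ in $K$ can be dropped if $\Omega$ is replaced by $\Omega-(X_4^0+ke)\mu$. This preserves both (4.7) and (4.8).

For $Spin(32)$, apply (3.6) to the vector representation, whose zero modes form an $Sp(k)$ bundle $V_{32}$. We find

$$K=\mathrm{ch}_2(V_{32})+\frac k{24}\big(p_1(N)-p_1(Z)\big)+d\mu ,\tag{6.2}$$

where $\mu$ is the three-form part of (3.3) for this representation. This is the world-volume Green–Schwarz coupling of [4], with the $Sp(k)$ gauge field now a composite of the moduli.

For an instanton in the first $E_8$, put $\tau=k\delta+d\sigma$. Then $\int\tau^2=k^2e+d\int\sigma(\tau+k\delta)$, so

$$K\equiv\frac16\big(2kc_I-kc_{II}+k^2e\big)-\frac{kp_1}{24}.$$

With $J=c_I-p_1/4$, the right side of (4.7) becomes

$$\frac{k^3e^2}6+\frac{k^2eJ}2+k\Big(\frac{J^2}2-\frac{4p_2-p_1^2}{192}\Big).\tag{6.3}$$

This is the anomaly polynomial of the rank $k$ E-string theory, including its centre of mass [5]. Thus (4.6), shifted as above, supplies the Wess–Zumino term which matches the whole $E_8\times SO(4)$ anomaly on the smooth part of the Higgs branch, for every $k$.

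For the minimal fivebrane of either theory, in the backgrounds considered after (3.10), equation (3.8) gives the non-zero mode part explicitly:

$$\tfrac12\big[\hat A(Z)\,\eta\big]_7\equiv\frac{\omega}{48}\Big(2\,\mathrm{ch}_2(V)+4\gamma-3p_1(N)-5p_1(Z)\Big).\tag{6.4}$$

## 7. Discussion

The form $\eta$ vanishes for a rigid instanton in a background which preserves it, because the whole configuration is then equivariant. This is the setting of [2] and of the finite size fivebranes of [7,8], and it explains why the zero modes alone reproduce the inflow polynomial there. Once the moduli vary or broken symmetries are gauged, the non-zero modes contribute at the same order as the zero modes.

The local structure of inflow for axion strings was studied by Harvey and Ruchayskiy [24], who fixed the bulk action by matching it to the zero mode current. Eta forms have been computed for circle bundles and for homogeneous fibres with compact structure group, as reviewed in [25]. For instantons, Collie and Tong [26] related the five-dimensional Chern–Simons term to the ADHM connection, which corresponds to the lowest degree of (3.6). Gerasimov and Kotov [27] expressed the degree four part of the analogous identity for compact hyperkähler fibres through determinants of Laplacians. We know of no earlier formula for the eta form of a general family of instantons in all degrees.

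Condition (a) of section 5 is known as a condition on the bulk. For $SU(2)$, $SU(3)$ and $G_2$ it is the $\pi_6(G)$ condition of Bershadsky and Vafa [28], later understood as the quantization of the Green–Schwarz coupling [19,20]. Del Zotto and Lockhart [29] described single BPS strings as sigma models on $\mathcal M_1$, and discussed global anomalies in terms of surface defects. What we have added is that (a) is equivalent to the consistency of the world-sheet theories, and that one orbit in $\mathcal M_2$ decides it for all simple groups.

Our analysis has some limits. Equation (3.3) determines the non-zero mode contribution up to exact forms, and so leaves open gauge invariant local terms in the world-volume action. Flat transverse space is defined as a limit of large spheres, the metric is an off-shell background, and the normal bundle is assumed to be spin. We have also stayed away from the small instanton singularities. New light degrees of freedom appear there, and it would be interesting to derive (4.6) by integrating them out.
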